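\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\eins}{\mathbf 1}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\title[A short proof of the rate of convergence for products]{A short proof of the rate of convergence for products of Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jalowy proved that the mean empirical spectral distribution of a product of $m$ Ginibre matrices of size $n$ converges on centered balls at the rate $1/\sqrt{mn}$, and faster away from the edge. We replace his saddle-point analysis by a single comparison. By the Gauss multiplication formula, the expected number of eigenvalues in a centered ball lies between the means of two roundings of one scaled and truncated Poisson variable. This gives the exact leading constant, the optimal order $1/n$ in the bulk and the exact exponent outside the disc. The last of these corrects a constant in the original statement for $m\ge4$. We also shorten and sharpen the passage to non-averaged rates.
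\end{abstract}

\maketitle

\section{Introduction}
\noindent The eigenvalues of a normalized product of $m$ large independent random matrices are spread out like the $m$-th power of a uniform point of the unit disc. The speed of this convergence was determined for Gaussian factors by Jalowy \cite{Jal21}. In this note we derive his theorem from one observation: \emph{on centered balls, a product of $m$ Ginibre matrices of size $n$ has the same mean spectral distribution as the $m$-th power of one Ginibre matrix of size $mn$, up to an error of $1/n$.}

Let $X^{(1)},\dots,X^{(m)}$ be independent random $n\times n$ matrices and put
\begin{align*}
\mathbf X=n^{-m/2}X^{(1)}\cdots X^{(m)},\qquad
\mu_n^m=\frac1n\sum_{j=1}^n\delta_{\lambda_j(\mathbf X)},\qquad
\bar\mu_n^m=\IE\mu_n^m,
\end{align*}
where $\lambda_j(\mathbf X)$ are the eigenvalues of $\mathbf X$.

\begin{defi}
We call a square matrix a \emph{Ginibre matrix} if its entries are independent and have the density $\pi^{-1}e^{-\abs z^2}$ on $\IC$.
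\end{defi}

As $n\to\infty$, the measure $\mu_n^m$ converges to the image $\mu_\infty^m$ of the uniform distribution on the unit disc under $z\mapsto z^m$. See \cite{AB12} for Ginibre factors and \cite{GT10,OS11} for general ones. Writing $B_R=\{\abs z<R\}$ and $a\wedge b=\min(a,b)$, we have
\begin{align*}
\mu_\infty^m(B_R)=R^{2/m}\wedge1 .
\end{align*}
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants that do not depend on $n$.

\subsection{The mean rate of convergence for products of Ginibre matrices}
For one Ginibre matrix, G\"otze and Jalowy \cite{GJ21} showed that the largest discrepancy between $\bar\mu_n^1$ and $\mu_\infty^1$ on a ball is asymptotic to $1/\sqrt{2\pi n}$. The main theorem of \cite{Jal21}, Theorem~3 there, concerns
\begin{align*}
d_n^m(R)=\abs{\bar\mu_n^m(B_R)-\mu_\infty^m(B_R)}
\end{align*}
for general $m$. It states that $\sup_{R>0}d_n^m(R)\asymp1/\sqrt{mn}$ and that, uniformly in $R$,
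\begin{align}
d_n^m(R)&\lesssim n^{-1}\log^{3/2}n &&\text{for }R<1-\tfrac m2\sqrt{\log n/n},\label{eq:Jbulk}\\
d_n^m(R)&\lesssim\exp\big[-n\min((R-1)^2,1)/3\big]&&\text{for }R>1+\sqrt{\log n/n}.\label{eq:Jout}
\end{align}
We prove it in the following non-asymptotic form. Define
\begin{align*}
I_m(R)=m(R^{2/m}-1)-2\log R,\qquad c_m=I_m(2)=\sum_{j\ge2}\frac{(\log4)^j}{j!\,m^{j-1}}.
\end{align*}

\begin{thm}\label{thm:mean}
For Ginibre factors and all $m,n\in\IN$,
\begin{align}\label{eq:main1}
\Big\lvert\sup_{R>0}d_n^m(R)-\frac1{\sqrt{2\pi mn}}\Big\rvert\le\frac1n .
\end{align}
For $0<R<1-\frac m2\sqrt{\log n/n}$ we have
\begin{align}\label{eq:main2}
d_n^m(R)\le\frac2n,
\end{align}
and for all $R\ge1$ we have
\begin{align}\label{eq:main3}
d_n^m(R)\le e^{-nI_m(R)}\le\exp\big[-c_m\,n\min((R-1)^2,1)\big].
\end{align}
Moreover, for fixed $m$ and $R>1$,
\begin{align}\label{eq:main4}
d_n^m(R)\gtrsim n^{-3/2}e^{-nI_m(R)}.
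\end{align}
\end{thm}

Estimate \eqref{eq:main1} identifies the leading constant, which \cite{Jal21} places between $1/\sqrt{2\pi}$ and $\sqrt{\pi/2}$. Estimate \eqref{eq:main2} removes the logarithm from \eqref{eq:Jbulk}.

The exterior bound needs a comment. The constants $c_m>0.96/m$ decrease in $m$, and
\[
c_3=0.375\ldots>\tfrac13>c_4=0.270\ldots .
\]
Thus \eqref{eq:main3} contains \eqref{eq:Jout} for $m\le3$. For $m\ge4$, the bound \eqref{eq:Jout} is false as printed, by \eqref{eq:main4} at $R=2$. The number $1/3$ must be allowed to depend on $m$, and $c_m$ is its best possible value. The computation in \cite{Jal21} does reach the exponent $I_m$, but its last step uses $m(R^{2/m}-1)\ge2(R-1)$, which holds only for $m\le2$.

The proof in \cite{Jal21}, the only one we know of, is a steepest descent analysis of a double contour integral. We start from the same formula of Akemann and Burda for the density of $\bar\mu_n^m$. Beyond it we use only the Gauss multiplication formula, Stirling's formula for factorials and basic facts on gamma and Poisson variables.

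The two ideas that we combine are known. The description of the moduli of the eigenvalues by gamma variables is due to Kostlan \cite{Kos92} for $m=1$ and to Akemann and Strahov \cite{AS13} for products. It was used for the limit of $\mu_n^m$ by Jiang and Qi \cite{JQ19}, and for rates of convergence of the spectral radius by Ma and Meng \cite{MaM26}. Bounding a geometric mean of gamma variables from both sides by single gamma variables, through the multiplication formula, is an idea of Gordon \cite{Gor89}. He applied it to determinants of sample covariance matrices. Our contribution is to notice that here the two bounds sum to the two roundings of one Poisson variable.

\subsection{The non-averaged rate for products of Ginibre matrices}
For the random measure $\mu_n^m$, the rate $\sqrt{\log n/n}$ is proved in \cite[Theorem 4]{Jal21}, where it is suggested that a variance bound should remove the logarithm. Our comparison supplies such a bound.

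\begin{thm}\label{thm:random}
For Ginibre factors, $m\in\IN$ and $Q>0$ there is $c>0$ such that, for all $n\ge2$, with probability at least $1-n^{-Q}$,
\begin{align*}
\Big\lvert\sup_{R>0}\abs{\mu_n^m(B_R)-\mu_\infty^m(B_R)}-\frac1{\sqrt{2\pi mn}}\Big\rvert\le c\,\frac{\sqrt{\log n}}{n^{3/4}} .
\end{align*}
\end{thm}

Theorems \ref{thm:mean} and \ref{thm:random} are proved in Section \ref{sec:Gin}.

\subsection{The rate for products of non-Gaussian matrices}
We add a complement, which plays no role in the results above. The non-Gaussian part of \cite{Jal21} deduces a rate from a local law for the logarithmic potentials
\begin{align*}
U_n(z)=-\frac1{mn}\log\abs{\det(z^m-\mathbf X)},\qquad U_\infty(z)=-\int\log\abs{z-w}\,d\mu_\infty^1(w).
\end{align*}

\begin{defi}[Condition (P)]
Condition (P) holds if the entries of the factors have uniformly bounded second moments and, for all $\tau,Q>0$, there is $c>0$ with
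\begin{align*}
\IP\big(\abs{U_n(z)-U_\infty(z)}>c\,n^{-1}\log^4n\big)\le n^{-Q}
\end{align*}
for all large $n$, uniformly in $z\in K_\tau=\{\abs z\le2,\ \abs{\abs z-1}\ge\tau\}$.
\end{defi}

For independent entries under moment assumptions, this estimate is stated in \cite[Proposition 11]{Jal21} on the basis of \cite{GNT17}. We do not reprove it. We simplify only the deduction of a rate from it, in Section \ref{sec:iid}.

\begin{thm}\label{thm:iid}
Fix $m$ and assume (P). For all $\tau,Q>0$ there is $c>0$ such that, for all large $n$,
\begin{align*}
\IP\Big(\sup_B\abs{(\mu_n^m-\mu_\infty^m)(B)}\le c\,\frac{\log^2n}{\sqrt n}\Big)\ge1-n^{-Q}.
\end{align*}
Here $B$ ranges over the balls whose boundary avoids the annulus $\{\abs{\abs z-1}<\tau\}$.
\end{thm}

For $m\ge2$, this rate is obtained in \cite[Corollary 7]{Jal21} only for circles that also avoid the origin. Without that restriction, \cite[Theorem 6]{Jal21} gives $n^{-2/(m+2)}$ up to logarithms.

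\section{Products of Ginibre matrices}\label{sec:Gin}
Throughout this section $R>0$ and
\begin{align*}
M=mn,\qquad r=R^{2/m},\qquad N\text{ is a Poisson variable with mean }Mr .
\end{align*}
All parts of Theorem \ref{thm:mean} will follow from the next lemma.

\begin{lem}\label{lem:round}
For all $m,n\in\IN$ and $R>0$,
\begin{align*}
\IE\big(\lfloor N/m\rfloor\wedge n\big)\le n\,\bar\mu_n^m(B_R)\le\IE\big(\lceil N/m\rceil\wedge n\big).
\end{align*}
\end{lem}

The only fact about random matrices that we need is the formula of \cite{AB12} for the density of $\bar\mu_n^m$,
\begin{align}\label{eq:density}
\rho_n^m(z)=\frac{n^{m-1}}\pi\sum_{k=1}^n\frac{t^{k-1}w(t)}{\Gamma(k)^m},\qquad t=n^m\abs z^2 .
\end{align}
Here $w\ge0$ is the function with $\int_0^\infty t^{s-1}w(t)\,dt=\Gamma(s)^m$ for $\operatorname{Re}s>0$.

We write $\gamma_a$ for a gamma variable with density $t^{a-1}e^{-t}/\Gamma(a)$. It satisfies $\IE\gamma_a^s=\Gamma(a+s)/\Gamma(a)$ for imaginary $s$. Such moments determine the law of a positive variable, since they form the characteristic function of its logarithm. The law of $\gamma_a$ increases stochastically with $a$, because $\gamma_{a+b}$ is distributed as an independent sum $\gamma_a+\gamma_b$.

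\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $Y_k$ be $m$ times the geometric mean of $m$ independent copies of $\gamma_k$. The $k$-th summand in \eqref{eq:density} has the moments $(\Gamma(k+s)/\Gamma(k))^m$, so it is the density of $(Y_k/m)^m$. Integrating in polar coordinates gives
\begin{align*}
n\,\bar\mu_n^m(B_R)=\sum_{k=1}^np_k,\qquad p_k=\IP(Y_k<Mr).
\end{align*}
The Gauss multiplication formula $\Gamma(mz)=(2\pi)^{\frac{1-m}2}m^{mz-\frac12}\prod_{j=0}^{m-1}\Gamma(z+\frac jm)$ yields, for $a>0$,
\begin{align*}
\frac{\Gamma(ma+ms)}{\Gamma(ma)}=m^{ms}\prod_{j=0}^{m-1}\frac{\Gamma(a+j/m+s)}{\Gamma(a+j/m)} .
\end{align*}
In terms of independent gamma variables, this says that
\begin{align*}
\gamma_{ma}\overset{d}{=}m\big(\gamma_a\,\gamma_{a+1/m}\cdots\gamma_{a+(m-1)/m}\big)^{1/m}.
\end{align*}
For $a=k$ all parameters on the right are at least $k$, and for $a=k-(m-1)/m$ all are at most $k$. Hence $Y_k$ lies stochastically between $\gamma_{m(k-1)+1}$ and $\gamma_{mk}$.

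For $j\in\IN$, the $j$-th arrival time of a unit rate Poisson process has the law of $\gamma_j$, so $\IP(\gamma_j<Mr)=\IP(N\ge j)$. Therefore $\IP(N\ge mk)\le p_k\le\IP(N>m(k-1))$, that is,
\begin{align}\label{eq:pk}
\IP\big(\lfloor N/m\rfloor\ge k\big)\le p_k\le\IP\big(\lceil N/m\rceil\ge k\big).
\end{align}
Summing over $k=1,\dots,n$ proves the lemma.
\end{proof}

\begin{bem}
For $m=1$ the lemma is an identity. Thus $\IE(N/M\wedge1)=\bar\mu^1_{M}(B_{\sqrt r})$, which explains the observation in the introduction. After scaling, the families $(\gamma_{m(k-1)+1}^m)_k$ and $(\gamma_{mk}^m)_k$ are the squared moduli of the first and last block in Dubach's decomposition \cite{Dub18} of the $m$-th power of a Ginibre matrix of size $M$.
\end{bem}

What remains is essentially the elementary case of a single matrix, cf.\ \cite{GJ21}. We give the computation in full.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
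Put $g(r)=r\wedge1-\IE(N/M\wedge1)$. Rounding moves $N/m$ by at most $(m-1)/m$, so Lemma \ref{lem:round} gives
\begin{align}\label{eq:compare}
\abs{\mu_\infty^m(B_R)-\bar\mu_n^m(B_R)-g(r)}\le\frac{m-1}M=\frac1n-\frac1M .
\end{align}
Since $\IE N=Mr$, we have
\begin{align*}
Mg(r)=\begin{cases}\IE(N-M)_+&\text{for }r\le1,\\ \IE(M-N)_+&\text{for }r\ge1.\end{cases}
\end{align*}
Let $q_j=e^{-M}M^j/j!$ be the Poisson weights at $r=1$. As $nI_m(R)=M(r-1-\log r)\ge0$,
\begin{align}\label{eq:tilt}
\IP(N=j)=q_j\,r^{j-M}e^{-nI_m(R)} .
\end{align}
In both formulas for $Mg(r)$, only those $j$ with $r^{j-M}\le1$ contribute. Hence
\begin{align}\label{eq:g}
0\le g(r)\le g(1)\,e^{-nI_m(R)}\le g(1).
\end{align}
The terms $(j-M)q_j=M(q_{j-1}-q_j)$ telescope over $j>M$, so $g(1)=q_M$. Stirling's formula $q_M=e^{-\theta/(12M)}/\sqrt{2\pi M}$, with $0<\theta<1$, then gives
\begin{align}\label{eq:stirling}
0\le\frac1{\sqrt{2\pi M}}-g(1)\le\frac1M .
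\end{align}
Together, \eqref{eq:compare}, \eqref{eq:g} and \eqref{eq:stirling} prove \eqref{eq:main1}. They also show that $R=1$ attains the supremum up to $2/n$.

\emph{Inside the disc.} Let $\epsilon=\sqrt{\log n/n}$ and $R<1-m\epsilon/2$. Then $r\le e^{-\epsilon}$. The function $r-1-\log r$ decreases on $(0,1]$, and $n\epsilon^3\le(3/e)^{3/2}<6/5$, so
\begin{align*}
nI_m(R)\ge n(e^{-\epsilon}-1+\epsilon)\ge\frac{n\epsilon^2}2-\frac{n\epsilon^3}6\ge\frac{\log n}2-\frac15 .
\end{align*}
By \eqref{eq:g} and \eqref{eq:stirling}, $g(r)\le e^{1/5}/(\sqrt{2\pi}\,n)<1/n$. Now \eqref{eq:compare} gives \eqref{eq:main2}.

\emph{Outside the disc.} Let $R\ge1$, so that $d_n^m(R)=1-\bar\mu_n^m(B_R)$. Lemma \ref{lem:round} implies
\begin{align}\label{eq:outside}
\tfrac1n\,\IP(N\le M-m)\le d_n^m(R)\le\IP(N<M).
\end{align}
By \eqref{eq:tilt}, the right side is at most $e^{-nI_m(R)}$ and the left side is at least $n^{-1}q_{M-m}R^{-2}e^{-nI_m(R)}$. For fixed $m$ we have $q_{M-m}/q_M\to1$. This proves \eqref{eq:main4} and the first inequality in \eqref{eq:main3}.

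For the second one, note that $I_m$ increases on $[1,\infty)$ and $I_m(1)=I_m'(1)=0$. With $b=2/m$,
\begin{align*}
I_m'''(R)=2R^{-3}\big((2-b)(1-b)R^b-2\big)<0\qquad\text{for }1\le R\le2 .
\end{align*}
Indeed, either $b=2$, or $b\le1$ and $(1-b)R^b\le(R/e)^b\le1$. Therefore
\[
\frac{I_m(R)}{(R-1)^2}=\int_0^1(1-t)\,I_m''\big(1+t(R-1)\big)\,dt
\]
decreases on $(1,2]$, and $I_m(R)\ge I_m(2)\min((R-1)^2,1)$ for all $R\ge1$.
\end{proof}

\begin{bem}
By \eqref{eq:main1}, the rate is asymptotic to $1/\sqrt{2\pi mn}$ whenever $m=o(n)$. For $m=n$, the order $1/n$ was predicted in \cite[Remark 10]{Jal21}. The upper bound is \eqref{eq:main1}. The lower bound is \eqref{eq:outside} at $R=1$, because $\IP(N\le n^2-n)$ has a positive limit by the central limit theorem.
\end{bem}

\begin{bem}
For fixed $m\ge2$, the order $1/n$ in \eqref{eq:main2} is optimal. Take $r=x/n$ with $0<x<1$, so that $n\mu_\infty^m(B_R)=x$. Markov's inequality for $Y_k^{-3/2}$ gives
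\[
n\bar\mu_n^m(B_R)\le x^{3/2}\sum_{k\ge1}\Big(\frac{\Gamma(k-\frac3{2m})}{\Gamma(k)}\Big)^m .
\]
The series converges, since its terms are finite and asymptotic to $k^{-3/2}$. Hence $d_n^m(R)\ge x/(2n)$ for a small fixed $x$.
\end{bem}

For the non-averaged rate we combine a variance bound with Bernstein's inequality, as Meckes and Meckes \cite{MM15} did for $m=1$. We use the theorem of Akemann and Strahov \cite[Section 3]{AS13}: as an unordered collection, the numbers $n^m\abs{\lambda_j(\mathbf X)}^2$ are distributed as $(Y_k/m)^m$, $k=1,\dots,n$, with independent $Y_k$.

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $R=R_l=(l/n)^{m/2}$ with $l\in\{1,\dots,n\}$, so that $\IE N=ml$. The count $n\mu_n^m(B_{R_l})$ is distributed as a sum of independent Bernoulli variables with means $p_k$. By \eqref{eq:pk}, its variance is at most
\begin{align*}
\sum_{k\le l}(1-p_k)+\sum_{k>l}p_k
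&\le\IE\big(l-\lfloor N/m\rfloor\big)_++\IE\big(\lceil N/m\rceil-l\big)_+\\
&\le\IE\abs{N/m-l}+2\le3\sqrt n .
\end{align*}
Take $t=Cn^{1/4}\sqrt{\log n}$ with $C=C(Q)$ large. Bernstein's inequality yields
\begin{align*}
\IP\big(n\abs{\mu_n^m(B_{R_l})-\bar\mu_n^m(B_{R_l})}>t\big)\le2\exp\Big(-\frac{t^2}{6\sqrt n+2t/3}\Big)\le n^{-Q-1}.
\end{align*}
So with probability at least $1-n^{-Q}$ none of these $n$ events occurs.

Since $\mu_\infty^m(B_{R_l})=l/n$, monotonicity in $R$ shows, for every probability measure $\mu$, that $\sup_R\abs{\mu(B_R)-\mu_\infty^m(B_R)}$ exceeds the maximum over $R_1,\dots,R_n$ by at most $1/n$. Hence, with the above probability, the suprema for $\mu=\mu_n^m$ and $\mu=\bar\mu_n^m$ differ by at most $(t+1)/n$. The claim follows from \eqref{eq:main1}.
\end{proof}

\section{Products of non-Gaussian matrices}\label{sec:iid}
As in \cite{GJ21,Jal21}, we smooth an indicator function and integrate by parts. We differ from \cite{Jal21} in two places. We smooth after taking $m$-th roots, where the limiting density is bounded, and the Cauchy--Schwarz inequality takes the place of the random grid.

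Let $\nu_n$ be the empirical measure of the $mn$ zeros of $\det(z^m-\mathbf X)$, and let $\nu=\mu_\infty^1$. Their logarithmic potentials are $U_n$ and $U_\infty$, and their images under $p(z)=z^m$ are $\mu_n^m$ and $\mu_\infty^m$. Integrals without a specified measure are taken with respect to area.

\begin{proof}[Proof of Theorem \ref{thm:iid}]
We may assume $\tau<1$. An admissible ball that is not contained in $B_{1-\tau}$ either contains $B_{1+\tau}$ or is disjoint from it. Its discrepancy is then at most $\mu_n^m(B_{1+\tau}^c)$, which is the discrepancy of $B_{1+\tau}$. So let $B\subseteq B_{1-\tau}$ or $B=B_{1+\tau}$, with center $z_0$ and radius $R$.

Put $\epsilon=\log^2n/\sqrt n$, $D=p^{-1}(B)$ and $L=p^{-1}(\partial B)\supseteq\partial D$. Let $T$ be the closed $2\epsilon$-neighborhood of $L$. For large $n$ it lies in $K=K_{\tau'}$, where $\tau'>0$ depends only on $\tau$ and $m$. All constants below are independent of $B$.

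We claim that $T$ has area $\mathcal O(\epsilon)$. A line meets $L$ in at most $2m$ points, since on a line $\abs{z^m-z_0}^2-R^2$ is a real polynomial of degree $2m$. Thus $L\subseteq B_2$ meets the lines of the square grid of mesh $\epsilon$ in $\mathcal O(1/\epsilon)$ points. Moreover, $L$ is a union of $m$ paths, namely the rotations of a continuous $m$-th root of a parametrization of $\partial B$. So at most $m$ grid squares meet $L$ without meeting it on their boundary. Altogether $L$ meets $\mathcal O(1/\epsilon)$ squares, which proves the claim.

Convolve the indicators of $\{\operatorname{dist}(\cdot,D^c)\ge\epsilon\}$ and $\{\operatorname{dist}(\cdot,D)<\epsilon\}$ with a standard mollifier supported in $B_\epsilon$. We obtain smooth functions $0\le f_-\le\eins_D\le f_+\le1$ that agree outside $T$ and satisfy $\abs{\Delta f_\pm}\lesssim\epsilon^{-2}\eins_T$.

Let $V=\abs{U_n-U_\infty}$, let $c$ be the constant in (P) for $\tau'$ and the exponent $2Q+7$, and put $Z=\int_KV\eins_{\{V>c\epsilon^2\}}$. Since $\Delta(U_n-U_\infty)=-2\pi(\nu_n-\nu)$,
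\begin{align}\label{eq:smooth}
\abs{(\mu_n^m-\mu_\infty^m)(B)}=\abs{(\nu_n-\nu)(D)}\le\nu(T)+\max_\pm\frac1{2\pi}\int\abs{\Delta f_\pm}V\lesssim\epsilon+\epsilon^{-2}Z .
\end{align}

The variable $Z$ does not depend on $B$. We have $\int_K\log^2\abs{\,\cdot-w}\lesssim1+\abs w^2$, and every atom $w$ of $\nu_n$ satisfies $\abs w^2\le\max_q\|X^{(q)}\|^2/n$. Jensen's inequality and the bound on the second moments therefore give $\IE\int_KV^2\lesssim n$. By the Cauchy--Schwarz inequality,
\begin{align*}
\IE Z\le\Big(\IE\int_KV^2\Big)^{1/2}\Big(\int_K\IP(V>c\epsilon^2)\Big)^{1/2}\lesssim n^{-Q-3}.
\end{align*}
For large $n$, Markov's inequality gives $Z\le n^{-2}$ with probability at least $1-n^{-Q}$. On this event, \eqref{eq:smooth} is $\mathcal O(\epsilon)$ for all $B$ simultaneously.
\end{proof}

\begin{thebibliography}{MaM26}

\bibitem[AB12]{AB12}
G.~Akemann and Z.~Burda, \emph{Universal microscopic correlation functions for products of independent Ginibre matrices}, J. Phys. A \textbf{45} (2012), 465201.

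\bibitem[AS13]{AS13}
G.~Akemann and E.~Strahov, \emph{Hole probabilities and overcrowding estimates for products of complex Gaussian matrices}, J. Stat. Phys. \textbf{151} (2013), 987--1003; arXiv:1211.1576.

\bibitem[Dub18]{Dub18}
G.~Dubach, \emph{Powers of Ginibre eigenvalues}, Electron. J. Probab. \textbf{23} (2018); arXiv:1711.03151.

\bibitem[GJ21]{GJ21}
F.~G\"otze and J.~Jalowy, \emph{Rate of convergence to the Circular Law via smoothing inequalities for log-potentials}, Random Matrices Theory Appl. \textbf{10} (2021).

\bibitem[GNT17]{GNT17}
F.~G\"otze, A.~Naumov and A.~Tikhomirov, \emph{On local laws for non-Hermitian random matrices and their products}, arXiv:1708.06950.

\bibitem[Gor89]{Gor89}
L.~Gordon, \emph{Bounds for the distribution of the generalized variance}, Ann. Statist. \textbf{17} (1989), 1684--1692.

\bibitem[GT10]{GT10}
F.~G\"otze and A.~Tikhomirov, \emph{On the asymptotic spectrum of products of independent random matrices}, arXiv:1012.2710.

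\bibitem[Jal21]{Jal21}
J.~Jalowy, \emph{Rate of convergence for products of independent non-Hermitian random matrices}, Electron. J. Probab. \textbf{26} (2021); arXiv:1912.09300. Statements and numbering are quoted from the arXiv version.

\bibitem[JQ19]{JQ19}
T.~Jiang and Y.~Qi, \emph{Empirical distributions of eigenvalues of product ensembles}, J. Theoret. Probab. \textbf{32} (2019); arXiv:1508.03111.

\bibitem[Kos92]{Kos92}
E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem[MaM26]{MaM26}
Y.~Ma and X.~Meng, \emph{From Gaussian to Gumbel: extreme eigenvalues of complex Ginibre products with exact rates}, arXiv:2604.13134.

\bibitem[MM15]{MM15}
E.~S. Meckes and M.~W. Meckes, \emph{A rate of convergence for the circular law for the complex Ginibre ensemble}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015), 93--117.

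\bibitem[OS11]{OS11}
S.~O'Rourke and A.~Soshnikov, \emph{Products of independent non-Hermitian random matrices}, Electron. J. Probab. \textbf{16} (2011), 2219--2245.

\end{thebibliography}
\end{document}
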